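# The sample complexity of approximating the mixing time from a single trajectory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe one trajectory of an unknown ergodic Markov chain on $d$ states and want a confidence interval for its total variation mixing time whose endpoints differ by a factor $K$. We show that the optimal trajectory length is, up to logarithmic factors,
$$(t_{\rm hit}+t_{\rm mix})\,d^{\alpha(K)},\qquad \alpha(K)=\frac{4}{3K}+O(K^{-3/2}),$$
where $t_{\rm hit}$ is the maximal hitting time. The upper bound needs neither reversibility nor prior knowledge of the chain. The exponent is necessary in the worst case, even for symmetric chains. The factor $t_{\rm hit}+t_{\rm mix}$ is necessary for every individual chain. We also determine, for every reversible chain and up to logarithmic factors, the optimal stopping time for estimating the spectral gap together with the least stationary probability.

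## 1. Introduction

Let $P$ be an irreducible, aperiodic transition matrix on $[d]$, $d\ge2$, with stationary distribution $\pi$. Put $\pi_\star=\min_x\pi(x)$, $\tau_y=\min\{s\ge0:X_s=y\}$, and
$$t_{\rm mix}=\min\Big\{t\ge1:\max_x\|P^t(x,\cdot)-\pi\|_{\rm TV}\le\tfrac14\Big\},\qquad H=t_{\rm hit}=\max_{x,y}\mathbb E_x\tau_y,\qquad T=H+t_{\rm mix}.$$
For reversible $P$, let $\gamma$ be the absolute spectral gap and $t_{\rm rel}=1/\gamma$.

An observer knows only $d$ and watches $X_0,X_1,\dots$, without resets. A *procedure* consists of a stopping time $N$ and an output $\hat t$ computed from $X_0,\dots,X_N$. It is *$(K,\delta)$-valid* if, for every ergodic $P$ and every initial state, with probability at least $1-\delta$ it stops and
$$\hat t\le t_{\rm mix}\le K\hat t .$$
Thus $[\hat t,K\hat t]$ is a fully empirical confidence interval.

### Previous results

Hsu, Kontorovich, Levin, Peres and Szepesvári [1] estimate $\gamma$ and $\pi_\star$ of a reversible chain to constant relative error from $\tilde O(t_{\rm rel}/\pi_\star)$ steps. They prove a worst-case lower bound of order $d\,t_{\rm rel}\log d$. They also give a stopping rule and conjecture that it is optimal up to logarithmic factors. Wolfer and Kontorovich [2, 3] extend the point estimate to non-reversible chains through the pseudo-spectral gap. These spectral quantities determine $t_{\rm mix}$ only within a factor of order $\log(1/\pi_\star)$.

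For a constant factor, the best upper bound I know is Wolfer's [4]. It is $\tilde O(t_{\rm mix}/\pi_\star+\Xi(P))$, where the instance-dependent term $\Xi(P)$ can be as large as $d\,t_{\rm mix}/\pi_\star$. For rapidly mixing chains with uniform $\pi$, this leaves a gap between $d$ and $d^2$. The paper [4] records the belief that $t_{\rm mix}$ is harder to estimate than $t_{\rm rel}$.

Judd and Esposito [5] recently proved a nearly quadratic lower bound for a different task: locating the *average* mixing time within a narrow band of thresholds. Chan, Ding and Li [6] used cover times to learn a transition matrix row by row.

### New results

Throughout, $c$ and $C$ denote positive absolute constants, and logarithms are natural.

**Theorem 1 (upper bound).** Let $K\ge24$ be an integer and $\delta\in(0,1)$. Put $k=K-8$ and $u=\frac34k-2\sqrt k$. There is a $(K,\delta)$-valid procedure that, for every ergodic chain and initial state, with probability at least $1-\delta$ is correct and satisfies
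$$N\le C K^2\,d^{1/u}\,T\,\log^4\frac{dK\log(2T)}{\delta}.$$

**Theorem 2 (lower bound on the exponent).** Let $K\ge1$ be an integer and $j=\lfloor 3K/4\rfloor+1$. Suppose that $d^{1/j}\ge CK^3\log^3d$ and
$$n\le \frac{c\,d^{1+1/j}}{K\log^2d}.$$
For every initial distribution and every estimator $\hat t(X_0,\dots,X_n)$, there is a symmetric ergodic $P$, with $t_{\rm mix}\le200K$ and $H\le100Kd$, for which $\hat t\le t_{\rm mix}\le K\hat t$ fails with probability greater than $1/3$.

**Theorem 3 (lower bound for every chain).** For every $(K,1/10)$-valid procedure and every ergodic $P$, there is an initial state from which $N\ge T/(48K^2)$ with probability at least $1/2$.

Define $\alpha(K)$ as the infimum of the numbers $\alpha$ with the following property: for some $A$ and all $d$, there is a $(K,1/10)$-valid procedure that, for every chain and initial state, stops within $A\,d^\alpha\,T\log^A(dT)$ steps with probability at least $9/10$.

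**Corollary.** As $K\to\infty$, we have $\alpha(K)=\frac4{3K}+O(K^{-3/2})$. Moreover, for any fixed $A\ge8$, the best approximation factor attainable in $T\log^A(dT)$ steps is $\Theta_A(\log d/\log\log d)$ as $d\to\infty$.

*Proof.* Theorem 1 gives $\alpha(K)\le1/u$. A procedure cut off at its time bound errs with probability at most $1/5$, and the chains in Theorem 2 have $T\le200Kd$. Hence $\alpha(K)\ge1/j$. For the second claim, apply Theorems 1 and 2 with $K$ respectively a large and a small multiple of $\log d/\log\log d$. ∎

**Theorem 4 (spectral gap).** Let $\varepsilon\in(0,1/2]$ and $\delta\in(0,1)$. There is a procedure that, for every reversible ergodic chain and initial state, with probability at least $1-\delta$ estimates both $\gamma$ and $\pi_\star$ to relative error $\varepsilon$ and satisfies
$$N\le C\,\frac{H+t_{\rm rel}}{\varepsilon^2}\,\log^4\frac{d\log(2t_{\rm rel})}{\varepsilon\delta}.$$
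Conversely, suppose a procedure has this accuracy with $\varepsilon=1/2$ and $\delta=1/10$. Then for every reversible ergodic chain there is an initial state from which $N\ge(H+t_{\rm rel})/20$ with probability at least $1/2$.

To compare with earlier bounds, use the identity $\pi(y)\mathbb E_x\tau_y=\sum_{s\ge0}(P^s(y,y)-P^s(x,y))$ from [7, Ch. 2]. It gives $H\le2t_{\rm mix}/\pi_\star$ in general and $H\le2t_{\rm rel}/\pi_\star$ for reversible chains. This has three consequences.

- Theorem 1 replaces the extra factor $d$ in [4] by an arbitrarily small power of $d$, while keeping the approximation factor constant.
- By Theorem 2, $\tilde O(t_{\rm mix}/\pi_\star)$ steps do not suffice for any constant factor. So the mixing time is strictly harder to estimate than the relaxation time.
- Theorem 4 identifies the optimal stopping time for the task in [1], and it can be polynomially smaller than $t_{\rm rel}/\pi_\star$. For the lazy walk on a two-dimensional torus with $d$ vertices, it is $\tilde\Theta(d)$ rather than $\tilde\Theta(d^2)$.

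The exact value of $\alpha(K)$ for a fixed $K$ is not determined here.

### Outline and notation

The upper bound has two main ingredients. First, $P^t$ can be learned in operator norm in $\tilde O(H+t)$ steps (Section 3). Second, a kernel within operator distance about $m^{-1/2}$ of a kernel that mixes in one step itself mixes in about $\frac43\log d/\log m$ steps (Section 4). The lower bound hides a sparse random graph by moment matching (Section 6).

We write $\|\cdot\|_\pi$ for the norm of $L^2(\pi)$ and for the corresponding operator norm. The matrix $\Pi$ has every row equal to $\pi$. If a signed measure $\mu$ has density $h$ with respect to $\pi$, then $\mu A$ has density $A^*h$, where $A^*$ is the adjoint in $L^2(\pi)$. Hence
$$\|\mu A\|_{\rm TV}\le\tfrac12\|A\|_\pi\|h\|_\pi. \tag{1}$$
If $|\hat\pi/\pi-1|\le\eta\le1/2$ pointwise, the operator norms $\|\cdot\|_\pi$ and $\|\cdot\|_{\hat\pi}$ differ by a factor of at most
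$$\sqrt{(1+\eta)/(1-\eta)}\le1+2\eta. \tag{2}$$

## 2. Hitting times and visit counts

Let $h_y(x)=\mathbb E_x\tau_y\in[0,H]$. The mean return time to $y$ is $1/\pi(y)$, so $\mathbf 1_y/\pi(y)=1-h_y+Ph_y$. Summing along the trajectory gives, for every integer $b\ge1$,
$$\mathbb E_x\sum_{s=0}^{b-1}\frac{\mathbf 1\{X_s=y\}}{\pi(y)}=b-h_y(x)+\mathbb E_xh_y(X_b)\le b+H. \tag{3}$$

**Lemma 5.** Let $V$ be the number of visits to $y$ at times $0,\dots,b-1$, and let $A=\pi(y)(b+H)$. From every initial state, $\mathbb E\,e^{V/(2A)}\le2$.

*Proof.* This is Kac's moment argument. We have
$$V^r\le r!\sum_{0\le s_1\le\dots\le s_r<b}\ \prod_{i=1}^r\mathbf 1\{X_{s_i}=y\}.$$
The Markov property and (3) give $\mathbb EV^r\le r!A^r$. Now sum the exponential series. ∎

Call a pair $(x,y)$ *extremal* if $\mathbb E_x\tau_y=H$. For such a pair and any integer $s\ge0$, the Markov property gives $H\le s+H\,\mathbb P_x(\tau_y>s)$. Therefore
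$$\mathbb P_x(\tau_y\le s)\le s/H\qquad\text{for all real }s\ge0. \tag{4}$$

**Lemma 6.** For $\delta\in(0,1)$, there are a stopping time $\sigma$ and an integer $\hat H$ computed from $X_0,\dots,X_\sigma$ such that, with probability at least $1-\delta$,
$$H\le\hat H\le CH\log(2d/\delta),\qquad \sigma\le CH\log^2(2d/\delta).$$

*Proof.* Let $\sigma_0=0$, and let $\sigma_{i+1}$ be the first $s$ for which $\{X_{\sigma_i},\dots,X_s\}=[d]$. With $r=\lceil\log_2(2/\delta)\rceil$, put
$$\sigma=\sigma_{2r},\qquad\hat H=4\max_{0\le i<2r}(\sigma_{i+1}-\sigma_i).$$

Fix an extremal pair $(x,y)$. The first visit to $x$ at or after $\sigma_{2i}$, and the next visit to $y$, both occur by time $\sigma_{2i+2}$. If $\hat H<H$, each of these $r$ passages from $x$ to $y$ takes at most $H/2$ steps. By (4) and the strong Markov property, this has probability at most $2^{-r}\le\delta/2$.

In the other direction, Markov's inequality applied repeatedly gives $\mathbb P(\sigma_{i+1}-\sigma_i>2Hv)\le d2^{-v}$ for integers $v\ge1$. Take $v=\lceil\log_2(4rd/\delta)\rceil$ and use a union bound over $i<2r$. ∎

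## 3. Learning $P^t$ in operator norm

For a lag $t\ge1$ and a length $n$, let $Q=P^t$ and define
$$\hat\pi(x)=\frac{\#\{0\le s<n:X_s=x\}}n,\qquad \hat Q(x,y)=\frac{\#\{0\le s<n:X_s=x,\ X_{s+t}=y\}}{n\hat\pi(x)}.$$
These use all pairs of observations at distance $t$, whereas the skipped chains of [1, 3, 4] use only every $t$-th pair.

**Proposition 7.** Fix $\eta\in(0,1/2]$, $\delta\in(0,1)$, a set $S\subseteq[d]$, and an integer $b\ge\max(H,t)$. Let $n=Jb$, where $J=\lceil C_0\eta^{-2}\log^3(d/(\eta\delta))\rceil$ and $C_0$ is a large absolute constant. From any initial state, with probability at least $1-\delta$,
$$\max_x\Big|\frac{\hat\pi(x)}{\pi(x)}-1\Big|\le\eta,\qquad\|\hat Q-Q\|_\pi\le\eta,\qquad\max_x|\hat Q(x,S)-Q(x,S)|\le\eta .$$

*Proof.* Let $(\mathcal F_s)$ be the natural filtration. For $0\le i<J$, let $I_i=\{ib,\dots,(i+1)b-1\}$ and
$$W_i=\max_y\frac{\#\{ib\le s<(i+2)b:X_s=y\}}{b\pi(y)}.$$
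The ratio inside the maximum has $\pi$-average $2$, so $W_i\ge2$. Since $2b+H\le3b$, Lemma 5 gives
$$\mathbb E[e^{W_i/6}\mid\mathcal F_{ib}]\le2d. \tag{5}$$

Define
$$A_i(x,y)=\frac{\#\{s\in I_i:X_s=x,\ X_{s+t}=y\}}{b\pi(x)},$$
and let $D_i$ be the diagonal matrix of the row sums of $A_i$. By Cauchy–Schwarz,
$$\langle g,A_if\rangle_\pi=\frac1b\sum_{s\in I_i}g(X_s)f(X_{s+t})\le W_i\|g\|_\pi\|f\|_\pi .$$
So $\|A_i\|_\pi\le W_i$, however dependent the observations within the block may be. Also $\|D_i\|_\pi\le W_i$ and $\|Q\|_\pi=1$.

Consider the three matrix sequences
$$Y_i=A_i-D_iQ,\qquad Y_i'=\operatorname{diag}(Y_i\mathbf 1_S),\qquad Z_i=D_i-I+\operatorname{diag}_y\Big(\frac{h_y(X_{ib})-h_y(X_{(i+1)b})}b\Big).$$
Let $(U_i)$ be any one of them. Then $U_i$ is $\mathcal F_{(i+2)b}$-measurable and $\|U_i\|_\pi\le2W_i$. Moreover $\mathbb E[U_i\mid\mathcal F_{ib}]=0$. This follows from the Markov property for $Y_i$ and $Y'_i$, and from (3) for $Z_i$. So the even-indexed terms form a martingale difference sequence, and so do the odd-indexed terms.

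We use the matrix Azuma inequality [8, Theorem 7.1], applied to Hermitian dilations: a sum of at most $J$ martingale differences, each a $d\times d$ matrix of norm at most $B$, has norm at least $v$ with probability at most $2d\,e^{-v^2/(8JB^2)}$.

Take $B=C\log(2dJ/\delta)$. By (5), if $C$ is large, both
$$\mathbb P(\|U_i\|_\pi>B\mid\mathcal F_{ib})\quad\text{and}\quad\mathbb E\big[\|U_i\|_\pi\mathbf 1\{\|U_i\|_\pi>B\}\mid\mathcal F_{ib}\big]$$
are at most $\delta/(10J)$. Replace $U_i$ by $U_i\mathbf 1\{\|U_i\|_\pi\le B\}$ and subtract its conditional mean. The new terms have norm at most $2B$. Outside an event of probability $\delta/10$, the sum changes by at most $1$ in norm.

Apply Azuma's inequality to each parity class of each sequence. With probability at least $1-\delta$, all three sequences satisfy
$$\Big\|\frac1J\sum_iU_i\Big\|_\pi\le C\sqrt{\frac{\log^3(2dJ/\delta)}J}\le\frac\eta2,$$
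where the last inequality holds for large $C_0$.

By telescoping, the average of the $Z_i$ differs from $\operatorname{diag}(\hat\pi/\pi-1)$ by at most $H/n\le1/J\le\eta/2$. This proves the first claim, and it gives $\pi/\hat\pi\le2$. The other two claims follow because
$$\frac1J\sum_iY_i=\operatorname{diag}(\hat\pi/\pi)(\hat Q-Q).\qquad∎$$

## 4. A stability theorem for mixing

Closeness in operator norm does not make the rows of two kernels close in total variation. We show that it nevertheless transfers mixing, at the cost of some extra steps.

Fix an integer $k\ge16$ and put
$$u=\tfrac34k-2\sqrt k,\qquad\varepsilon=\frac1{100k},\qquad m=(40d\cdot4^k)^{1/u}. \tag{6}$$
Since $u\ge k/4\ge4$, we have $1<m\le650\,d^{1/u}$.

**Proposition 8.** Let $Q$ and $R$ be stochastic matrices with $\pi Q=\pi$, and let $S_1=\{y:\pi(y)<1/(40d)\}$. Suppose that

1. $\|R(x,\cdot)-\pi\|_{\rm TV}\le\frac14+\varepsilon$ for all $x$;
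2. $\|Q-R\|_\pi\le\sqrt{\varepsilon/m}$;
3. $Q(x,S_1)\le\frac12$ for all $x$.

Then $\max_x\|Q^{k+7}(x,\cdot)-\pi\|_{\rm TV}\le1/4$.

*Proof.* Put $p=\frac34-2\varepsilon$. Note that $\mu\le\lambda\pi$ implies $\mu Q\le\lambda\pi$.

*Step 1: one step spreads out a fraction $p$ of the mass.* Let $\mu\le\lambda\pi$ be a probability measure, where $\lambda\ge m$. We claim that there are probability measures $\mu',\mu''$ with
$$\mu Q=p\mu'+(1-p)\mu'',\qquad\mu'\le\frac{4\lambda}m\,\pi,\qquad\mu''\le4\lambda\pi. \tag{7}$$

Let $g$ and $r$ be the densities of $\mu Q$ and $\mu R$. Hypothesis 1 gives $\mathbb E_\pi(r-1)_+\le\frac14+\varepsilon$. Since $\|\mu/\pi\|_\pi^2\le\lambda$, hypothesis 2 gives $\|g-r\|_\pi^2\le\varepsilon\lambda/m$. Using $(v-w)_+\le v^2/(4w)$ for $w>0$, we get
$$\mathbb E_\pi\Big(g-1-\frac\lambda m\Big)_+\le\mathbb E_\pi(r-1)_++\frac m{4\lambda}\|g-r\|_\pi^2\le\frac14+2\varepsilon=1-p.$$

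So the measure with density $\min(g,1+\lambda/m)$ has mass at least $p$. Let $\mu'$ be its normalization. Then $p\mu'\le\mu Q$, and the density of $\mu'$ is at most $(1+\lambda/m)/p\le4\lambda/m$. The probability measure $\mu''=(\mu Q-p\mu')/(1-p)$ has density at most $\lambda/(1-p)\le4\lambda$. This proves (7).

*Step 2: iteration.* Fix $y\notin S_1$. Toss $k$ independent coins with heads probability $p$, and define random probability measures $\mu_i\le\lambda_i\pi$ as follows. Start with $\mu_0=\delta_y$ and $\lambda_0=40d$.

- If $\lambda_i\le m$, put $(\mu_{i+1},\lambda_{i+1})=(\mu_iQ,\lambda_i)$.
- Otherwise apply (7) to $\mu_i$. Put $(\mu_{i+1},\lambda_{i+1})=(\mu',4\lambda_i/m)$ if coin $i+1$ shows heads, and $(\mu'',4\lambda_i)$ if it shows tails.

By construction, $\mathbb E\mu_k=Q^k(y,\cdot)$. Let $G$ be the total number of heads. If $\lambda_k>m$, the second rule was used at every step. In that case $\lambda_k=40d\cdot4^km^{-G}=m^{u-G}$, and so $G<u$. Since $pk-u\ge1.9\sqrt k$, Hoeffding's inequality gives
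$$\mathbb P(\lambda_k>m)\le e^{-2(1.9)^2}<0.01.$$

*Step 3: measures of density at most $m$ mix.* By hypothesis 1, any two rows of $R$ are within total variation distance $0.51$. For a probability measure $\nu\le m\pi$, write
$$\nu Q-\pi=(\nu-\pi)R+(\nu-\pi)(Q-R).$$
Dobrushin's contraction inequality, (1) and hypothesis 2 give
$$\|\nu Q-\pi\|_{\rm TV}\le0.51\|\nu-\pi\|_{\rm TV}+\tfrac12\sqrt\varepsilon\le0.51\|\nu-\pi\|_{\rm TV}+\tfrac1{80}.$$
Since $\nu Q\le m\pi$, we may iterate, obtaining $\|\nu Q^3-\pi\|_{\rm TV}\le0.16$. Together with Step 2, this yields
$$\|Q^{k+3}(y,\cdot)-\pi\|_{\rm TV}\le0.17\qquad(y\notin S_1).$$

*Step 4: arbitrary initial states.* By hypothesis 3, the $Q$-chain is outside $S_1$ at one of the times $1,\dots,4$ with probability at least $15/16$. Distance to stationarity is nonincreasing in time. By the strong Markov property, the distance at time $k+7$ is therefore at most $\frac1{16}+0.17<\frac14$. ∎

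## 5. Proof of Theorem 1

Take $k=K-8$, use the parameters (6), and put $\eta=\varepsilon/\sqrt m$. Define lags by
$$t_0=0,\qquad t_i=\Big\lfloor\Big(1+\frac1{k+7}\Big)(t_{i-1}+1)\Big\rfloor .$$

**The procedure.** First compute $\hat H$ by Lemma 6, with failure probability $\delta/2$. Then run tests $i=1,2,\dots$. Each test uses an initial segment of the same trajectory $X_\sigma,X_{\sigma+1},\dots$.

Test $i$ forms $\hat\pi$ and $\hat Q$ as in Proposition 7, with lag $t_i$, block length $b=\max(\hat H,t_i)$, accuracy $\eta$, and failure probability $\delta_i=\delta/(8i^2)$. It accepts if $\hat\pi$ is everywhere positive and both of the following hold.

- **(A)** There is a stochastic matrix $R$ with $\max_x\|R(x,\cdot)-\hat\pi\|_{\rm TV}\le\frac14+\frac\varepsilon2$ and $\|R-\hat Q\|_{\hat\pi}\le2\eta$.
- **(B)** For all $x$, $\hat Q(x,\hat S)\le0.4$, where $\hat S=\{y:\hat\pi(y)<1/(20d)\}$.

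At the first acceptance, stop and output $\hat t=t_{i-1}+1$. Condition (A) is a convex feasibility problem in $d^2$ variables.

**The good event.** Let $S_1$ be as in Proposition 8, and let $S_2=\{y:\pi(y)<1/(10d)\}$. Condition on $\mathcal F_\sigma$ and apply Proposition 7 to each test, once with $S_1$ and once with $S_2$. Since $2\sum_i\delta_i\le\delta/2$, all these conclusions and that of Lemma 6 hold together with probability at least $1-\delta$. We work on this event. In every test,
$$\|\hat\pi-\pi\|_{\rm TV}\le\varepsilon/2,\qquad S_1\subseteq\hat S\subseteq S_2 .$$

**If $t_i\ge t_{\rm mix}$, test $i$ accepts.** By (2), the matrix $R=Q=P^{t_i}$ satisfies (A). Condition (B) holds because
$$\hat Q(x,\hat S)\le Q(x,S_2)+\eta\le\pi(S_2)+\tfrac14+\eta\le0.4 .$$

**If test $i$ accepts, then $t_{\rm mix}\le(k+7)t_i$.** We check the hypotheses of Proposition 8 for $Q=P^{t_i}$ and the matrix $R$ from (A). Hypothesis 1 follows from the triangle inequality. By (2),
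$$\|R-Q\|_\pi\le4\eta+\eta\le\sqrt{\varepsilon/m},$$
which is hypothesis 2. Finally, $Q(x,S_1)\le\hat Q(x,\hat S)+\eta\le\frac12$, which is hypothesis 3.

**Correctness.** Let $i$ be the first accepting test. Either $i=1$ or test $i-1$ rejected. In both cases $t_{\rm mix}>t_{i-1}$. Hence
$$\hat t\le t_{\rm mix}\le(k+7)t_i\le(k+8)(t_{i-1}+1)=K\hat t .$$

**Length.** The last lag is at most $2\hat t\le2t_{\rm mix}$. We have $t_1=1$, and each lag is at least $1+1/(k+7)$ times the previous one. So the last index is at most $CK\log(2t_{\rm mix})$.

Put $\ell=\log(dK\log(2T)/\delta)$. Every test that is run has $b\le CT\ell$ and $J\le CK^2m\ell^3$, and it uses at most $(J+1)b$ steps after $\sigma$. Since $\sigma\le CH\ell^2$ and $m\le650\,d^{1/u}$, we obtain $N\le CK^2d^{1/u}T\ell^4$. ∎

## 6. Proof of Theorem 2

We construct two random symmetric chains. The first mixes in one step. The second is essentially a lazy walk on a sparse graph. Their edge weights share many moments, which makes their trajectories indistinguishable. Moment matching is a standard technique in the estimation of distribution properties; see [9, 10].

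Put
$$\varepsilon=\frac1{100K},\qquad m=\frac{c\,d^{1/j}}{K\log^2d},\qquad r=\lceil160\log d\rceil,\qquad D=\frac{8mr^2}\varepsilon,\qquad a=\frac3{4d}.$$
Thus $n\le md$. Choose $c$ small enough that $D\le d^{1/j}/30$. By then taking the constant $C$ in the theorem large, we can make both $d$ and $m/(K^2\log d)$ exceed any required absolute constant.

### 6.1 Two weight distributions

**Lemma 9.** There are probability measures $\nu_0$ on $[a,1/m]$ and $\nu_1$ on $[0,1/m]$ with the same first $r$ moments, such that their common mean is at most $(1+\varepsilon)a$ and $\nu_1(\{z>0\})\le D/d$.

*Proof.* Take the nodes $b_0=1/D$ and $b_i=i^2/(mr^2)$ for $1\le i\le r$. Then $a<b_0<b_1<\dots<b_r=1/m$. The Lagrange interpolation coefficients
$$w_i=\prod_{l\ne i}\frac{a-b_l}{b_i-b_l}\qquad(0\le i\le r)$$
have sign $(-1)^i$. For $i\ge1$,
$$|w_i|\le\frac{b_0}{b_i-b_0}\prod_{\substack{1\le l\le r\\ l\ne i}}\frac{l^2}{|l^2-i^2|}=\frac{\varepsilon/8}{i^2-\varepsilon/8}\cdot\frac{2(r!)^2}{(r-i)!\,(r+i)!}\le\frac\varepsilon{2i^2}.$$
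Hence $\sum_{i\ge1}|w_i|\le\varepsilon$.

Interpolating the polynomial $z^{s-1}$ gives $a^s=\sum_i(aw_i/b_i)\,b_i^s$ for $1\le s\le r$. So the positive measures
$$\tilde\nu_0=\delta_a+\sum_{i\text{ odd}}\frac{a|w_i|}{b_i}\,\delta_{b_i},\qquad\tilde\nu_1=\sum_{i\text{ even}}\frac{aw_i}{b_i}\,\delta_{b_i}$$
have the same moments of orders $1,\dots,r$. Their first moment is at most $(1+\varepsilon)a\le1/d$.

Divide both measures by the mass of $\tilde\nu_0$, which is at least $1$. The first becomes $\nu_0$. The second is supported on $[1/D,1/m]$, so its mass is at most $D/d<1$. Put the missing mass at $0$ to obtain $\nu_1$. ∎

### 6.2 The chains

Give each unordered pair $\{x,y\}$ of distinct states an independent weight $z_{xy}$. Define the symmetric matrix
$$P_z(x,y)=\frac\varepsilon d+z_{xy}\quad(x\ne y),\qquad P_z(x,x)=1-\sum_{y\ne x}P_z(x,y).$$
If a diagonal entry is negative, redefine $P_z$ to have all entries $1/d$. In either case $\pi$ is uniform.

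Call $z$ *good* if $\sum_{y\ne x}z_{xy}\le\frac34+2\varepsilon$ for all $x$. Suppose each weight has law $\nu_0$ or $\nu_1$, where the choice may depend on the pair. Each row sum then has mean at most $\frac34+\varepsilon$ and terms in $[0,1/m]$. Bernstein's inequality gives
$$\mathbb P(z\text{ is not good})\le d\,e^{-m\varepsilon^2/3}\le d^{-9}. \tag{8}$$
For good $z$, the diagonal entries of $P_z$ are at least $\frac14-3\varepsilon\ge\frac15$, and all entries are at least $\varepsilon/d$. Therefore $H\le d/\varepsilon=100Kd$ and $t_{\rm mix}\le2/\varepsilon=200K$.

*All weights drawn from $\nu_0$.* For good $z$, we have $P_z\ge\frac34\Pi$ entrywise. Hence $t_{\rm mix}=1$.

*All weights drawn from $\nu_1$.* Consider the graph whose edges are the pairs of positive weight. Each expected degree is at most $D$. By a Chernoff bound, all degrees are at most $2D$ except with probability $de^{-D/3}\le d^{-9}$. Assume this, and assume that $z$ is good.

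A step of $P_z$ can be generated in one of three ways: it jumps to a uniform state with probability $\varepsilon$, follows an edge with probability at most $p=\frac34+2\varepsilon$, or stays put. In $K$ steps, a uniform jump occurs with probability at most $0.01$. The number of edge moves is stochastically dominated by ${\rm Bin}(K,p)$, whose median is at most $\lceil Kp\rceil=j$.

So, with probability at least $0.49$, the state $X_K$ lies within graph distance $j$ of $X_0$. That ball has at most $(3D)^j\le d/10$ vertices. The distance to stationarity at time $K$ is thus at least $0.39$, and $t_{\rm mix}>K$.

### 6.3 Indistinguishability

Let $\mathbb M_i$ be the law of $(X_0,\dots,X_n)$ when all weights are drawn from $\nu_i$. We claim that
$$\|\mathbb M_0-\mathbb M_1\|_{\rm TV}\le d^{-6}. \tag{9}$$

Change the laws of the weights from $\nu_0$ to $\nu_1$ one pair at a time. Consider the change at $e=\{x,y\}$, and condition on all other weights. By (8), except with probability $d^{-9}$, the configuration obtained by setting $z_e=0$ is good. Assume this. Then for every $z_e\in[0,1/m]$, the formula for $P_z$ gives a stochastic matrix with all entries at least $\varepsilon/d$. In particular $H\le100Kd$.

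Generate the trajectory using a sequence of coins that, given $z_e$, are independent with heads probability $mz_e$. At each step from $x$ or $y$, consult the next coin with probability $1/m$. On heads, cross $e$; on tails, stay put. The probability $1/m$ is taken out of the holding probability of the chain with $z_e=0$, and all other moves are made as in that chain. This generates $P_z$, and $z_e$ enters only through the coins.

The probability of any outcome of the first $r$ coins is a polynomial of degree $r$ in $z_e$. By Lemma 9, the first $r$ coins have the same joint law under $\nu_0$ and $\nu_1$. We can therefore couple the two trajectories so that they agree unless more than $r$ coins are consulted.

We have $(n+H)/d\le2m$. By Lemma 5, except with probability $4d^{-10}$, the states $x$ and $y$ receive at most $80m\log d$ visits in total before time $n$. The number of consultations in the first $\lfloor80m\log d\rfloor$ such visits is binomial with mean at most $80\log d$. By a Chernoff bound, it exceeds $r$ with probability at most $d^{-10}$.

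One change therefore costs at most $d^{-9}+5d^{-10}$ in total variation. Summing over the $\binom d2$ pairs proves (9).

Finally, a correct output satisfies $\hat t\le1$ when $t_{\rm mix}=1$, and $\hat t>1$ when $t_{\rm mix}>K$. If an estimator failed with probability at most $1/3$ for every good $z$, we would have
$$\mathbb M_0(\hat t\le1)\ge\tfrac23-d^{-9},\qquad\mathbb M_1(\hat t\le1)\le\tfrac13+2d^{-9}.$$
This contradicts (9). ∎

**Remark.** The polynomial overhead occurs at every time scale. For an integer $s\ge1$, replace $P_z$ by $(1-1/s)I+P_z/s$. The arguments of Section 6.2 give $t_{\rm mix}\le2s$ in the first case and $t_{\rm mix}>Ks$ in the second, with $T\le200Kds$ in both. With probability at least $0.95$, simulating $\lfloor smd/20\rfloor$ steps of the new chain uses at most $md$ steps of $P_z$. By (9), approximation within a factor $K/2$ therefore needs more than $smd/20$ steps.

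## 7. Proof of Theorem 3

We use the following two-point argument. Suppose that no output is correct for both $P$ and $P'$, and that their laws of $(X_0,\dots,X_n)$ are within total variation distance $1/4$. Consider a procedure with error probability at most $1/10$ on both chains. The event that it stops by time $n$ with an output correct for $P$ has $P'$-probability at most $1/10$. Hence, under $P$,
$$\mathbb P(N\le n)\le\tfrac1{10}+\tfrac14+\tfrac1{10}<\tfrac12. \tag{10}$$

We need two perturbations. Both preserve ergodicity, and both preserve reversibility when $P$ is reversible.

*A sticky state.* Let $(x,y)$ be extremal, and start the chain at $x$. Replace row $y$ by $(1-\theta)\delta_y+\theta P(y,\cdot)$. The new stationary distribution satisfies $\pi'(y)\to1$ as $\theta\to0$. The two chains agree up to time $\tau_y$. By (4), their laws up to time $\lfloor H/4\rfloor$ are within distance $1/4$. Also by (4), $(P')^s(x,y)\le1/2$ for all $s\le H/2$. So $t_{\rm mix}(P')>H/2$ for small $\theta$.

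*Rare restarts.* Let $P'=(1-\theta)P+\theta\Pi$. Its distance to stationarity at time $s$ is at most $(1-\theta)^s$. The laws of the two chains up to time $\lfloor1/(4\theta)\rfloor$ are within distance $1/4$.

There are three cases. In each, (10) gives the stated bound on $N$ with probability at least $1/2$.

1. Suppose $H\ge2Kt_{\rm mix}$. The sticky chain has mixing time greater than $Kt_{\rm mix}$. Hence $N>H/4\ge T/8$.
2. Suppose $H<2Kt_{\rm mix}$ and $t_{\rm mix}>2K$. Put $s=\lceil t_{\rm mix}/K\rceil-1\ge2$, and use restarts with $\theta=2/s$. Then $t_{\rm mix}(P')\le s<t_{\rm mix}/K$. Hence $N>s/8\ge t_{\rm mix}/(16K)\ge T/(48K^2)$.
3. Otherwise $T\le6K^2$. Use $n=0$ and $P'=(1-\theta)I+\theta P$, whose mixing time tends to infinity as $\theta\to0$. Hence $N\ge1\ge T/(6K^2)$. ∎

## 8. Proof of Theorem 4

**Upper bound.** We combine Proposition 7 with the lag-doubling idea of [1]. Put $\eta=\varepsilon/100$ and compute $\hat H$ as in Section 5. At stage $i=1,2,\dots$, form $\hat\pi$ and $\hat Q$ with lag $t=2^{i-1}$, block length $\max(\hat H,t)$, accuracy $\eta$, and failure probability $\delta/(8i^2)$. With probability at least $1-\delta$, the conclusion of Lemma 6 holds and so do those of Proposition 7 at every stage. We work on this event.

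Let $\hat\Pi$ have every row equal to $\hat\pi$, and put
$$\hat\rho_t=\|\hat Q-\hat\Pi\|_{\hat\pi},\qquad\rho_t=\|P^t-\Pi\|_\pi=(1-\gamma)^t.$$
We have $\|\hat\Pi-\Pi\|_\pi=\|\hat\pi/\pi-1\|_\pi\le\eta$. By (2),
$$|\hat\rho_t-\rho_t|\le5\eta\le0.025. \tag{11}$$

Stop at the first stage where $\hat\pi$ is positive and $\hat\rho_t\le1/2$. Output $\hat\gamma=1-\hat\rho_t^{1/t}$ and $\min_x\hat\pi(x)$. The second output has relative error at most $\eta$. Since $\rho_t\le e^{-1}$ for $t\ge t_{\rm rel}$, the final lag is at most $2t_{\rm rel}$. This gives the stated bound on $N$.

If the final lag is $1$, then $\gamma\ge0.475$ and $|\hat\gamma-\gamma|\le5\eta\le\varepsilon\gamma$.

Otherwise $\rho_t=\rho_{t/2}^2\ge0.475^2$, so both $\rho_t$ and $\hat\rho_t$ lie in $[0.2,0.6]$. On this interval, the inequality $1-v^{1/t}\ge(1-v)/t$ gives
$$\Big|\frac{d}{dv}\log(1-v^{1/t})\Big|\le\frac1{v(1-v)}\le6.25 .$$
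Hence $|\log(\hat\gamma/\gamma)|\le32\eta\le\varepsilon/3$, and so $|\hat\gamma/\gamma-1|\le\varepsilon$.

**Lower bound.** Suppose first that $H\ge t_{\rm rel}/4$. The sticky chain of Section 7 has $\pi'_\star\to0$ as $\theta\to0$. So (10) gives $N>H/4\ge(H+t_{\rm rel})/20$ with probability at least $1/2$.

Otherwise $t_{\rm rel}>4H\ge4$. Restarts with $\theta=4\gamma$ produce a chain with absolute spectral gap at least $4\gamma$. So (10) gives $N>t_{\rm rel}/16\ge(H+t_{\rm rel})/20$ with probability at least $1/2$. ∎

**Remark.** The estimate (11), with $\rho_t=\|P^t-\Pi\|_\pi$, does not use reversibility. For a general ergodic chain, the pseudo-spectral gap is $\gamma_{\rm ps}=\max_{i\ge1}(1-\rho_i^2)/i$.

If the rule stops at lag $t$, then $\rho_t\le0.525$, so $\gamma_{\rm ps}\ge0.7/t$. If it continues past lag $s$, submultiplicativity gives $\rho_i^{\lfloor s/i\rfloor}\ge\rho_s\ge0.475$ for all $i\le s$, so $\gamma_{\rm ps}\le3/s$. The final lag therefore satisfies $0.7\le t\gamma_{\rm ps}\le6$. This gives a constant-factor confidence interval for $\gamma_{\rm ps}$ after $\tilde O(H+1/\gamma_{\rm ps})$ steps, compared with $\tilde O(1/(\pi_\star\gamma_{\rm ps}))$ steps for the point estimate in [3].
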